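\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\X{\mathcal X}
\def\LL{\mathcal L}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\diag{\operatorname{diag}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}
\def\step#1{\medskip\noindent{\bf #1.} }

\begin{document}
\title{\bf Uniqueness and Lifespan of Conservative Solutions to the Camassa-Holm Equation without Decay at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for arbitrary initial data in $H^1_{loc}(\R)$, the Camassa-Holm equation has at most one conservative solution of size $o(e^{|x|})$. This growth condition is sharp, and it holds automatically when the nonlocal term is given by the usual convolution. For all data for which this convolution is finite, we also determine the exact time of existence, in terms of two spectral measures. In particular, there is a unique global solution whenever the initial energy in $[x,x+1]$ is $o(x^2)$. The proofs follow the Weyl functions of the Lax operator along a single characteristic.
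\end{abstract}

\section{Introduction}

We study the Camassa-Holm equation \cite{CH} on the real line,
\begin{equation}\label{ch}
u_t+(u^2/2)_x+P_x=0,\qquad u(0,x)=u_0(x),
\end{equation}
\begin{equation}\label{P0}
P=\frac12e^{-|x|}*\Big(u^2+\frac{u_x^2}{2}\Big).
\end{equation}
A weak solution is called conservative if it also satisfies
\begin{equation}\label{bal}
(u_x^2)_t+(uu_x^2)_x=2(u^2-P)u_x .
\end{equation}
For $u_0\in H^1(\R)$, global conservative solutions were constructed in \cite{BC,HR}, and Bressan, Chen and Zhang \cite{BCZ} proved that they are unique. Uniqueness has since been obtained for related equations (see for instance \cite{CCY}) and for dissipative solutions \cite{G,J}, again with finite energy. Existence is known in several other classes: for periodic data \cite{GHR2}, for data with constant limits at $\pm\infty$ \cite{GHR1}, and for data which decay exponentially at one end and have bounded local energy at the other \cite{EK2}. Eckhardt and Kostenko point out in \cite[Section 13]{EK3} that the theorem of \cite{BCZ} does not apply to their weak solutions.

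The formula (\ref{P0}) makes sense as soon as $e^{-|x|}(u^2+u_x^2)$ is integrable. Our main result is that uniqueness requires nothing more. In fact (\ref{P0}) can be replaced by the local equation $P-P_{xx}=u^2+u_x^2/2$, provided that $u=o(e^{|x|})$ in a weak sense. Here $o$ cannot be replaced by $O$, because $u=te^x$ is a smooth solution of the local equations with zero initial data. We then give a necessary and sufficient condition for a solution to exist up to a given time.

In this generality the argument of \cite{BCZ} is not available. It ends with an ODE in a Banach space, whose Lipschitz constant is controlled by the total energy. Here $u$ and $P$ may grow exponentially, and a priori characteristics could escape to infinity, or arrive from there, in an arbitrarily short time. We use instead the following three observations.
\begin{itemize}
\item If the isospectral problem is cut off at a point $x$, its Weyl function satisfies a Riccati equation in time, up to an explicit boundary term. For imaginary values of the spectral parameter this term is $O\big((1+|u(t,x)|)e^{-|x|}\big)$, however large the solution may be elsewhere.
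\item Along a characteristic, the time part of the Lax pair is a Dirac-type system. Its coefficients are determined by the two Weyl functions of the initial data. One characteristic, on a short time interval, is thus enough to recover the solution on the whole line.
\item The quadratic term in the Riccati equation has a sign. This yields a priori bounds in terms of exponential moments of the spectral measures.
\end{itemize}

Several tools are borrowed. The energy coordinate and the selection of characteristics come from \cite{BCZ}, and Lemma~\ref{L1} is a local version of results proved there. The Lax pair in Lagrangian variables was written down, for smooth functions, in \cite{EG}, and its reduction to a canonical system follows \cite{EK1,EK2}. The evolution of Weyl functions has been used to prove uniqueness of bounded solutions to other integrable equations \cite{LY,S,Z2}. In particular, two transfer matrices in time are compared in \cite{Z2}, as in our Section~4; the underlying Liouville argument is that of Bennewitz \cite{B}. For the Toda lattice, unbounded data were treated in \cite{KXZ}, and S.~Zhang \cite{Z1} proved global existence and uniqueness on a phase space defined by exponential moments of spectral measures. This is the closest analogue of our results that we know. Unlike the proof in \cite{BCZ}, ours depends on integrability.

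Section~2 contains the definitions and the statements. Section~3 collects the lemmas, the central one being Lemma~\ref{L4}. Uniqueness is proved in Section~4, and the formula for the lifespan in Section~5.

\section{Basic definitions and results}

A {\em state} is a pair $(u,\mu)$, where $u\in H^1_{loc}(\R)$ is real valued and $\mu\ge u_x^2\,dx$ is a Radon measure. The measure takes the place of $u_x^2$ and allows for concentrated energy. We work with the local system
\begin{equation}\label{sys}
u_t+uu_x+P_x=0,\qquad P-P_{xx}=u^2+\frac\mu2,\qquad \mu_t+(u\mu)_x=2(u^2-P)u_x .
\end{equation}
The two-component Camassa-Holm system is included, with $\mu=(u_x^2+\varrho^2)\,dx$.

\begin{definition}\label{D1}
A conservative solution on a time interval $I$ is a family of states $(u(t),\mu(t))$, together with a function $P$ integrable on compact subsets of $I\times\R$, such that $u$ is continuous on $I\times\R$, the map $t\mapsto\int\vp\,d\mu(t)$ is continuous for each $\vp\in C_c(\R)$, and (\ref{sys}) holds in the sense of distributions.
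\end{definition}

Call a function of time and space {\em dominated} if, on each compact set, its modulus is bounded by an integrable function of $t$. By the second equation in (\ref{sys}), $P$ and $P_x$ are dominated. Hence the third equation is meaningful.

\begin{definition}
A conservative solution is admissible if, for every compact interval $I'\subseteq I$,
\begin{equation}\label{adm}
\liminf_{x\to+\infty}\,e^{-x}\int_{I'}|u(t,x)|\,dt=\liminf_{x\to-\infty}\,e^{x}\int_{I'}|u(t,x)|\,dt=0 .
\end{equation}
\end{definition}

Set $E(u,\mu)\doteq\int e^{-|x|}(u^2dx+d\mu)$. If
\begin{equation}\label{conv}
P=\frac12e^{-|x|}*\Big(u^2+\frac\mu2\Big)\qquad\hbox{for a.e. }t,
\end{equation}
then $E(u(t),\mu(t))\le C\int_0^1P(t,x)\,dx$. Thus $e^{-|x|}|u|$ is integrable on $I'\times\R$, and (\ref{adm}) holds automatically.

The solutions considered in \cite{BCZ} are of this kind. Indeed, by (\ref{bal}), for $\vp\in C^1_c$ the integral $\int\vp u_x^2\,dx$ agrees for a.e.~$t$ with a continuous function. This defines $\mu(t)$ for all $t$, with $\mu(0)=u_{0,x}^2\,dx$, and $\mu(t)\ge u_x^2\,dx$ by lower semicontinuity. The solutions in \cite{EK2} are also included; the measure used there is $u^2dx+\mu$.

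We shall use the following existence result from \cite{BC,HR}.

\begin{theorem}\label{T1}
Let $u_0\in H^1(\R)$, and let $\mu_0$ be a finite positive measure with absolutely continuous part $u_{0,x}^2\,dx$. Then there is a global conservative solution with these data which satisfies (\ref{conv}) and has constant energy $\int u^2dx+\mu(t)(\R)$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{T2}
For any state $(u_0,\mu_0)$ and any $0<T\le\infty$, there is at most one admissible conservative solution on $[0,T[$ with these initial data. In particular, at most one conservative solution satisfies (\ref{conv}).
\end{theorem}

The condition (\ref{adm}) is sharp. For every smooth function $a(t)$, a solution of (\ref{sys}) is
$$u=a(t)e^x,\qquad \mu=u_x^2\,dx,\qquad P=-\dot a(t)e^x-\tfrac12a(t)^2e^{2x}.$$
Hence uniqueness fails for zero data in the class $|u|\le\ve e^{|x|}$, for every $\ve>0$.

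To describe the lifespan we need some notation. Given a state, let $b$ be a right continuous function with $b_x=1+\mu$. As in \cite{BCZ}, define $y(\beta)$ by $b(y-)\le\beta\le b(y)$, and set
$$U(\beta)\doteq u(y(\beta)),\qquad V(\beta)\doteq\beta-y(\beta),\qquad q(\beta)\doteq e^{y(\beta)}.$$
We refer to the choice of the additive constant in $b$ as the choice of the {\em base point} $\beta=0$. Values at the base point carry a bar, as in $\bar y,\bar U,\bar q$. The functions $y,U,V$ are $1$-Lipschitz, and $y$ pushes $y_\beta d\beta$, $U_\beta d\beta$, $V_\beta d\beta$ forward to $dx$, $u_xdx$, $\mu$. Moreover $y_\beta,V_\beta\ge0$, and $U_\beta^2\le y_\beta V_\beta$ by the Cauchy-Schwarz inequality. Define
\begin{equation}\label{H}
H\doteq\begin{pmatrix}\frac14e^{-y}(V_\beta+2UU_\beta+U^2y_\beta)&h\\ h&q_\beta\end{pmatrix},\qquad h\doteq\frac{U_\beta+Uy_\beta}2 .
\end{equation}
One has $H=R^\top\left(\begin{smallmatrix}V_\beta&U_\beta\\ U_\beta&y_\beta\end{smallmatrix}\right)R$ with $R=\frac12e^{-y/2}\left(\begin{smallmatrix}1&0\\ U&2q\end{smallmatrix}\right)$. Hence $H\ge0$, and its trace is locally bounded above and away from zero. For $z\in\C$, let $M(\beta,z)$ solve the canonical system
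\begin{equation}\label{can}
M_\beta=zJHM,\qquad M(0,z)={\bf 1},\qquad J\doteq\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Throughout the paper, $k\doteq1/z$. By Lemma~\ref{L3} below, there is a finite positive measure $\rho^-$ with
\begin{equation}\label{rho}
n(z)\doteq-\lim_{\beta\to-\infty}\frac{M_{12}(\beta,z)}{M_{11}(\beta,z)}=\int\frac{d\rho^-(c)}{k-c},\qquad z\notin\R .
\end{equation}
Let $\rho^+$ be the measure obtained in the same way after the {\em reflection} $(x,\beta,u)\mapsto(-x,-\beta,-u)$, which is a symmetry of (\ref{sys}). For initial data $(u_0,\mu_0)$ we fix a base point with $\bar y=0$ and put
\begin{equation}\label{Tstar}
T^*\doteq\sup\Big\{t\ge0\,;\ \int e^{tc}\,d(\rho^-+\rho^+)(c)<\infty\Big\}.
\end{equation}
The variable $c$ is the speed of an incoming wave. For example, the peakon $c_1e^{-|x-x_1|}$ with $x_1<0$ has $\rho^-=(1-e^{x_1})\delta_0+e^{x_1}\delta_{c_1}$.

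\begin{theorem}\label{T3}
Let $(u_0,\mu_0)$ be a state with $E(u_0,\mu_0)<\infty$.
\begin{itemize}
\item[(i)] An admissible conservative solution with these data exists on $[0,T[$ if and only if $T\le T^*$. It satisfies (\ref{conv}), and $E$ is bounded on compact time intervals.
\item[(ii)] If the absolutely continuous part of $\mu_0$ is $u_{0,x}^2\,dx$, then $\mu(t)=u_x^2(t,\cdot)\,dx$ for a.e.~$t$. Thus $u$ solves (\ref{ch})--(\ref{bal}).
\item[(iii)] For an absolute constant $c_0>0$ one has $T^*\ge c_0/\kappa$, where
$$\kappa^2\doteq\limsup_{|x|\to\infty}\frac1{x^2}\Big(\int_x^{x+1}u_0^2\,dx'+\mu_0([x,x+1])\Big).$$
\end{itemize}
\end{theorem}

\begin{corollary}
If $u_0\in H^1_{loc}(\R)$ and $\int_x^{x+1}(u_0^2+u_{0,x}^2)\,dx'=o(x^2)$ as $|x|\to\infty$, then (\ref{ch})--(\ref{P0}) has a unique global conservative solution.
\end{corollary}

This covers all data with bounded local energy, with no assumption on their behavior at either end. The rate is sharp: by Theorem~\ref{T2}, the only admissible solution with $u_0=-x/3$ is $u=x/(3t-3)$, which blows up at $t=1$.

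\section{Preliminary lemmas}

Only Lemmas \ref{L1}--\ref{L4} are needed for uniqueness. In this section all time intervals are compact. We denote by $\X$ the algebra of continuous functions $f(t,\beta)$ such that $f_\beta$ is locally bounded and $f_t$ is dominated. As a function of $(t,\beta)$, the symbol $P$ stands for $P(t,y(t,\beta))$.

\begin{lemma}\label{L1}
For any conservative solution, the base points can be chosen so that $y,U,V\in\X$ and the following holds. There are functions $G,Q$, dominated together with $G_\beta,Q_\beta$, such that, with $D\doteq\partial_t+G\partial_\beta$,
\begin{equation}\label{lag}
Dy=U,\qquad DU=-Q,\qquad (DV)_\beta=2(U^2-P)U_\beta,
\end{equation}
\begin{equation}\label{PQ}
P_\beta=Qy_\beta,\qquad Q_\beta=(P-U^2)y_\beta-\tfrac12V_\beta .
\end{equation}
For a.e.~$t$, the value $Q(t,\beta)$ lies between the one-sided limits of $P_x(t,\cdot)$ at $y(t,\beta)$.
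\end{lemma}

\pf {\bf 1.} Let $S(t,x)\doteq\int_0^x2(u^2-P)u_x\,dx'$. Fix $\zeta\in C_c^\infty(\R)$ with integral one, and choose the additive constant in $b(t,\cdot)$ so that
$$\frac d{dt}\int\zeta b\,dx=\int\zeta S\,dx-\int\zeta u\,d\mu(t).$$
By (\ref{sys}), the distribution $b_t+u\mu-S$ does not depend on $x$. It vanishes against $\zeta$, so $b_t=S-u\mu$.

The function $\Pi\doteq P_x+b/2$ satisfies $\Pi_x=P-u^2+\frac12$, hence it is locally Lipschitz in $x$ for a.e.~$t$. Define
$$G\doteq(u+S)(t,y),\qquad Q\doteq\Pi(t,y)-\beta/2 .$$
Then $G_\beta=(1+2U^2-2P)U_\beta$. The formula for $Q_\beta$ and the last assertion follow from the definition. The formula for $P_\beta$ holds because $Q=P_x(t,y)$ unless $y$ is an atom of $\mu(t)$, while $y_\beta=0$ a.e.~on the preimage of the atoms.

\step2 Let a superscript $\ve$ denote convolution in $x$ with a standard mollifier $\eta_\ve$ supported in $[-\ve,\ve]$. Let $y_\ve(t,\cdot)$ be the inverse of $b^\ve(t,\cdot)$, and put $U_\ve\doteq u^\ve(t,y_\ve)$, $G_\ve\doteq(u^\ve+S^\ve)(t,y_\ve)$. Then $|y_\ve-y|\le\ve$, so that $U_\ve\to U$ locally uniformly and $G_\ve\to G$ in $L^1_{loc}$. Since $(u^\ve_x)^2\le\mu^\ve$, both $y_\ve$ and $U_\ve$ are $1$-Lipschitz in $\beta$. Evaluating the right hand sides at $x=y_\ve$, we find
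$$(\partial_t+G_\ve\partial_\beta)y_\ve=v_\ve\doteq\frac{u^\ve+(u\mu)^\ve}{1+\mu^\ve},$$
$$(\partial_t+G_\ve\partial_\beta)U_\ve=u^\ve_t+v_\ve u^\ve_x=\frac\beta2-\Pi^\ve+\int\eta_\ve(x-x')\big(v_\ve(x)-u(x')\big)u_x(x')\,dx'.$$
The number $v_\ve(x)$ is an average of values of $u$ on $[x-\ve,x+\ve]$. The last integral is therefore bounded by
$$\frac C\ve\Big(\int_{x-\ve}^{x+\ve}|u_x|\,dx'\Big)^2\le2C\int_{x-\ve}^{x+\ve}u_x^2\,dx',$$
which is locally bounded and tends to zero for every $(t,\beta)$. In the limit we get $Dy=U$ and $DU=-Q$ in the sense of distributions. Hence $y,U,V\in\X$, and $DV=G-U=S(t,y)$. \qed

By a {\em characteristic} we mean a solution of $\dot\beta=G(t,\beta)$. Since $G$ and $G_\beta$ are dominated, exactly one passes through each point, locally in time. On a time interval where a characteristic $\beta(t)$ is defined, we can replace $b$ by $b-\beta(t)$ and $G$ by $G(t,\beta+\beta(t))-\dot\beta(t)$. Lemma~\ref{L1} remains valid, and now
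\begin{equation}\label{norm}
G(t,0)=0 .
\end{equation}
We then say that {\em the base point follows a characteristic}. Averaging (\ref{lag}) over $|\beta|<\ve$ and letting $\ve\to0$, we obtain $\frac d{dt}\bar y=\bar U$ and $\frac d{dt}\bar U=-\bar Q$.

Write $\LL f\doteq f_t+(Gf)_\beta$. If $f,g\in\X$ and $(Dg)_\beta$ is dominated, then
\begin{equation}\label{prod}
\LL(fg_\beta)=(Df)g_\beta+f(Dg)_\beta .
\end{equation}
This follows from the identity $(fg_\beta)_t-(fg_t)_\beta=f_tg_\beta-f_\beta g_t$, which is checked by mollifying $g$.

The next lemma shows that every conservative solution has a Lax pair. Define
\begin{equation}\label{B}
r\doteq\frac{2P+2Q-U^2}{4q},\qquad B\doteq\begin{pmatrix}k/2&-q\\ r&-k/2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{L2}
If the base point follows a characteristic, then for each $z\ne0$ the entries of $M$ lie in $\X$, and $DM=BM-M\bar B$.
\end{lemma}

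\pf {\bf 1.} From (\ref{PQ}) we get $r_\beta=-H_{11}$. By (\ref{lag}), (\ref{PQ}) and (\ref{prod}),
$$\LL q_\beta=(qU)_\beta=2qh,\qquad \LL h=\tfrac12(-Q_\beta-Qy_\beta+UU_\beta)=-(qr)_\beta .$$
For $\Sigma\doteq V_\beta+2UU_\beta+U^2y_\beta$, the same rules give
$$\LL\Sigma=(3U^2-2P-2Q)U_\beta-2UQ_\beta-2UQy_\beta=U\Sigma-8qrh .$$
Since $r_\beta=-e^{-y}\Sigma/4$, this yields $\LL r_\beta=2rh$. For the matrix $A\doteq zJH=z\left(\begin{smallmatrix}h&q_\beta\\ r_\beta&-h\end{smallmatrix}\right)$, these three identities say that $\LL A=B_\beta+[B,A]$. Equivalently,
$$A_t=F_\beta+[F,A],\qquad F\doteq B-GA .$$

\step2 Now let $\ve$ denote mollification in $\beta$, and let $M_\ve$ solve (\ref{can}) with $A^\ve$ in place of $A$. The matrix $Z\doteq\partial_tM_\ve-F^\ve M_\ve$ satisfies
$$Z_\beta=A^\ve Z+\big([F,A]^\ve-[F^\ve,A^\ve]\big)M_\ve,\qquad Z(t,0)=-F^\ve(t,0).$$
The source tends to zero in $L^1_{loc}$, because $A$ is locally bounded and $F$ is dominated. By (\ref{norm}), $F^\ve(\cdot,0)\to\bar B$ in $L^1$. Hence $Z\to-M\bar B$ in $L^1_{loc}$, and $M_t=FM-M\bar B$. Finally, the solution of (\ref{can}) depends continuously on $H$ under locally bounded weak convergence, so $M$ is continuous in $(t,\beta)$. \qed

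We now turn to the spectral problem at a fixed time. A {\em Herglotz function} is a holomorphic function $f$ on $\C\setminus\R$ which commutes with complex conjugation and satisfies $\Im f(z)\cdot\Im z\ge0$. By the Schwarz-Pick lemma,
\begin{equation}\label{pick}
|f(z)|\le e^{d(z,z')}|f(z')|,
\end{equation}
where $d$ is the hyperbolic distance in the upper half plane. We shall use the following classical result \cite{dB,R}.

\medskip\noindent{\bf De Branges' theorem.} {\it Consider (\ref{can}) on $[0,\infty[$, with any measurable real symmetric matrix $H\ge0$ of trace one. The map sending $H$, modulo null sets, to its Weyl function $-\lim_{\beta\to\infty}M_{11}/M_{12}$ is a bijection onto the set of Herglotz functions together with the constant $\infty$. If the Weyl function is rational with real coefficients, then $H$ has rank one and is piecewise constant, with finitely many pieces.}
\medskip

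For a state with a base point, define
$$m^\beta\doteq-\frac{M_{11}(\beta,z)}{M_{12}(\beta,z)}\quad\hbox{if }y(\beta)>\bar y,\qquad\qquad n^\beta\doteq-\frac{M_{12}(\beta,z)}{M_{11}(\beta,z)}\quad\hbox{if }\beta<0 .$$
The estimates in the next lemma do not depend on the size of the state.

\begin{lemma}\label{L3}
(i) The limits $m\doteq\lim_{\beta\to\infty}m^\beta$ and $n\doteq\lim_{\beta\to-\infty}n^\beta$ exist on $\C\setminus\R$ and are Herglotz functions. For purely imaginary $z\ne0$,
\begin{equation}\label{low}
|M_{11}|\ge1,\qquad |M_{12}|\ge|z|\,|q-\bar q|,
\end{equation}
\begin{equation}\label{err}
|m-m^\beta|\le\frac1{|z|\,(q(\beta)-\bar q)},\qquad |n-n^\beta|\le|z|\,q(\beta).
\end{equation}
(ii) The representation (\ref{rho}) holds, with $\rho^-(\R)\le\bar q$. In particular $|n|\le\bar q/|\Im k|$.

\noindent(iii) The numbers $\bar y,\bar U$ and the function $m$ determine $y,U$ for $\beta\ge0$. Likewise, $\bar y,\bar U$ and $n$ determine $y,U$ for $\beta\le0$.
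\end{lemma}

\pf {\bf 1.} Every vector solution of $\Psi_\beta=zJH\Psi$ satisfies
\begin{equation}\label{green}
\partial_\beta\Im(\Psi_1^*\Psi_2)=-\Im z\cdot\Psi^*H\Psi .
\end{equation}
Let $z\notin\R$. If the first entry of a column of $M$ vanishes at $\beta$, then by (\ref{green}) this column is annihilated by $H$ between $0$ and $\beta$, and is constant there. This is impossible for the first column. For the second, it forces $q(\beta)=\bar q$. Thus $M_{11}$ has only real zeros, and so does $M_{12}/z$ when $q(\beta)\ne\bar q$. Both are real entire functions of exponential type, with values $1$ and $q(\beta)-\bar q$ at the origin. By Hadamard's theorem, each has the form
$$f(z)=f(0)e^{az}\prod_j(1-z/\lambda_j)e^{z/\lambda_j},\qquad a,\lambda_j\in\R .$$
Hence $|f(z)|\ge|f(0)|$ on the imaginary axis, which is (\ref{low}).

\step2 Applying (\ref{green}) to the solution with $\Psi_1(\beta)=0$, we see that $m^\beta$ and $n^\beta$ are Herglotz functions. Since $\det M=1$,
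\begin{equation}\label{mb}
\partial_\beta m^\beta=\frac{zq_\beta}{M_{12}^2},\qquad \partial_\beta n^\beta=-\frac{zq_\beta}{M_{11}^2}.
\end{equation}
Together with (\ref{low}), this gives convergence and (\ref{err}) on the imaginary axis. By (\ref{pick}) and Vitali's theorem, the convergence extends to $\C\setminus\R$.

The Herglotz function $n^\beta$ is holomorphic at $z=0$, with $n^\beta=(\bar q-q(\beta))z+O(z^2)$. Hence $n^\beta=\int(k-c)^{-1}d\rho^\beta(c)$ for a compactly supported positive measure of mass $\bar q-q(\beta)$. As $\beta\to-\infty$, these measures converge vaguely to a measure $\rho^-$ satisfying (ii).

\step3 Take $s=\int_0^\beta\operatorname{tr}H$ as the independent variable. By de Branges' theorem, $m$ determines the resulting matrix of trace one, for $s>0$. This matrix is given by (\ref{H}), with derivatives taken w.r.t.~$s$. Its entry $H_{22}$ determines $y(s)$. The entry $h$ then gives a linear ODE for $U(s)$, and $H_{11}$ determines $V(s)$. Finally $\beta=y+V$.

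On the left, put $\hat H(\beta)\doteq\diag(1,-1)H(-\beta)\diag(1,-1)$ and normalize the trace in the same way. If the resulting interval is bounded, continue $\hat H$ by $\diag(1,0)$. This leaves the first row of the fundamental matrix unchanged. In either case the Weyl function is $-1/n$, and we conclude as before. The original interval is recognized as the set where $\int_0^s\hat H_{22}<\bar q$. \qed

The following lemma is the place where the growth condition enters.

\begin{lemma}\label{L4}
Consider an admissible conservative solution on $I$, and let the base point follow a characteristic. For every $z\notin\R$, the functions $m,n$ are absolutely continuous in $t$ and satisfy
\begin{equation}\label{ric}
\dot m=\bar r-km+\bar q\,m^2,\qquad\quad \dot n=kn-\bar q-\bar r\,n^2 .
\end{equation}
\end{lemma}

\pf {\bf 1.} By Lemma~\ref{L2},
$$DM_{11}=-qM_{21}-\bar rM_{12},\qquad DM_{12}=kM_{12}-qM_{22}+\bar qM_{11}.$$
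Consequently
\begin{equation}\label{Dm}
Dm^\beta=\bar r-km^\beta+\bar q\,(m^\beta)^2-\frac q{M_{12}^2},\qquad
Dn^\beta=kn^\beta-\bar q-\bar r\,(n^\beta)^2+\frac q{M_{11}^2}.
\end{equation}

\step2 Let $z$ be imaginary. By (\ref{err}), $m$ and $n$ are uniform limits of continuous functions of $t$. By (\ref{adm}) and the continuity of $u$, there are functions $0\le\chi_j\in C_c^\infty(\R)$ with integral one, whose supports tend to $+\infty$, such that
\begin{equation}\label{chi}
\int_I\int\chi_j(x)\,(1+|u(t,x)|)\,e^{-|x|}\,dx\,dt\to0 .
\end{equation}
Consider the averages $\langle f\rangle_j\doteq\int f\,\chi_j(y)y_\beta\,d\beta$. We apply (\ref{prod}) with $f=m^\beta$ and $g_\beta=\chi_j(y)y_\beta$, so that $Dg=\chi_j(y)U$. Integrating by parts and using (\ref{mb}), (\ref{Dm}), we obtain
$$\frac d{dt}\langle m^\beta\rangle_j=\langle Dm^\beta\rangle_j-\int\chi_j(y)U\,\partial_\beta m^\beta\,d\beta
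=\big\langle\bar r-km^\beta+\bar q\,(m^\beta)^2\big\rangle_j-\Big\langle\frac{(1+zU)\,q}{M_{12}^2}\Big\rangle_j .$$
By (\ref{low}) and (\ref{chi}), the last term tends to zero in $L^1(I)$. By (\ref{err}), $m^\beta-m\to0$ uniformly on the support of $\chi_j(y)$. This proves the equation for $m$.

For $n$, take $\chi_j$ satisfying (\ref{chi}) with supports tending to $-\infty$. The error term is now $\langle(1+zU)q/M_{11}^2\rangle_j$, which tends to zero because $|M_{11}|\ge1$.

\step3 By (\ref{pick}), $m$ and $n$ are locally bounded in $z\notin\R$, uniformly in $t$. The integrated form of (\ref{ric}) thus extends to all $z\notin\R$ by analytic continuation. \qed

The remaining lemmas concern moments of the spectral measures. Each statement about $\rho^-$ has a counterpart for $\rho^+$, by reflection.

\begin{lemma}\label{L5}
(i) If $E(u,\mu)<\infty$, then $\sigma^\pm\doteq\int c^2d\rho^\pm$ are finite, and
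\begin{equation}\label{mom}
\rho^-(\R)=\bar q,\qquad\int c\,d\rho^-=\bar q\,\bar U,\qquad \rho^+(\R)=1/\bar q,\qquad \int c\,d\rho^+=-\bar U/\bar q .
\end{equation}
(ii) Assume that $\int_{x-1}^xu^2dx'+\mu([x-1,x])\le\kappa^2(L_0+\bar y-x)^2$ for all $x\le\bar y$, where $\kappa,L_0>0$. Then $\int\cosh(tc)\,d\rho^-<\infty$ for $0\le t<c_0/\kappa$, with an absolute constant $c_0>0$.

\noindent(iii) If $u\in L^2(\R)$ and $\mu$ is finite, then
\begin{equation}\label{second}
\frac14\int e^{-|x-\bar y|}(2u^2dx+d\mu)\le\sigma^-/\bar q+\bar q\,\sigma^+ .
\end{equation}
\end{lemma}

\pf {\bf 1.} Fix $\gamma<0$, and let $\Psi$ be the vector solution with $\Psi(\gamma)=(0,1)^\top$. For small $z$, the ratio $N=\Psi_1/\Psi_2$ solves $N_\beta=z(q_\beta+2hN+H_{11}N^2)$ on $[\gamma,0]$, and $N(0)=n^\gamma$. Writing $N=\sum_{j\ge0}N_jz^{j+1}$, we get $N_j(0)=\int c^jd\rho^\gamma$ and
\begin{equation}\label{rec}
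N_0=q-q(\gamma),\qquad N_{j+1}(\beta)=\int_\gamma^\beta\Big(2hN_j+H_{11}\sum_{i+l=j-1}N_iN_l\Big)d\beta' .
\end{equation}
The map $y$ pushes $2|h|\,d\beta$ forward to $|u+u_x|\,dx$, and $2qH_{11}d\beta$ to a measure bounded by $u^2dx+\mu$. With $f\doteq e^{x/2}|u+u_x|$ we thus have
$$N_2(0)\le\iint_{x'<x<\bar y}e^{(x'-x)/2}f(x)f(x')\,dx'dx+\int_{]-\infty,\bar y]}e^x(u^2dx+d\mu).$$
If $E<\infty$, the right hand side is finite by Young's inequality. Hence $\sigma^-<\infty$, and the moments of order $0$ and $1$ converge as $\gamma\to-\infty$. Since $N_1\to\int_{-\infty}^ye^x(u+u_x)\,dx=qU$, this proves (i).

\step2 Under the assumption in (ii), let $L\ge L_0$ and $w(x)\doteq L+\bar y-x$. If $j+1\le L/2$ and $x'\le x\le\bar y$, then $w(x')^{j+1}\le w(x)^{j+1}e^{(x-x')/2}$. Summing over unit intervals in $x$, we find an absolute constant $C_1$ such that, for $\beta\le0$ and $w=w(y)$,
$$\int_{-\infty}^\beta2|h|\,q\,w^j\,d\beta'\le C_1\kappa\,q\,w^{j+1},\qquad\int_{-\infty}^\beta H_{11}q^2w^{j-1}d\beta'\le C_1^2\kappa^2q\,w^{j+1}.$$
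By induction, (\ref{rec}) gives $|N_j|\le a_j(C_1\kappa w)^jq$ for $j\le L/2$, where $a_0=1$ and $a_{j+1}=a_j+\sum_{i+l=j-1}a_ia_l$. These are the Motzkin numbers, so $a_j\le3^j$. Choosing $L=2j$, for all large even $j$ we obtain
$$\int c^jd\rho^\gamma\le\bar q\,(6C_1\kappa j)^j\le\bar q\,(6eC_1\kappa)^j\,j!\,.$$
The same bound holds for $\rho^-$. This proves (ii), with $c_0=1/(6eC_1)$.

\step3 In the situation of (iii) the previous step applies, so the second moments converge as well. By (\ref{rec}) and dominated convergence,
$$\sigma^-=\int_{-\infty}^0(2hqU+H_{11}q^2)\,d\beta=\frac34\bar q\,\bar U^2+\frac14\int_{-\infty}^0e^y(2U^2y_\beta+V_\beta)\,d\beta .$$
Together with the reflected identity, this gives (\ref{second}). \qed

We write $\rho^\pm_t$ for the spectral measures at time $t$. The next lemma shows that the mere existence of a solution forces them to decay exponentially.

\begin{lemma}\label{L6}
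Consider an admissible conservative solution on $[0,\tau]$.

\noindent(i) For any base point, $\int e^{ac}d\rho^-_0<\infty$ for $0\le a<\tau$. If $E(u(\tau),\mu(\tau))<\infty$, this also holds for $a=\tau$.

\noindent(ii) If the base point follows a characteristic on $[0,\tau]$ and $a<\tau$, then $\int e^{(a-t)c}d\rho^-_t$ is bounded for $t\in[0,a]$.
\end{lemma}

\pf {\bf 1.} By compactness there are times $0=t_0<\dots<t_N=\tau$ such that each interval $[t_{i-1},t_i]$ carries a characteristic. In case (ii) take $N=1$. We move the base point backward in time along these characteristics, ending at the prescribed base point at $t=0$. Along each piece, $n$ obeys (\ref{ric}). At the times $t_i$, the change of base point acts by
\begin{equation}\label{moeb}
n\mapsto\frac{M_{11}n+M_{12}}{M_{21}n+M_{22}},\qquad M={\bf 1}+O(1/k).
\end{equation}

Let $g(t,k)$ be obtained by the same operations, starting from $g(\tau,k)=\rho^-_\tau(\R)/k$. We claim that, for $K$ large, $g$ is bounded and holomorphic for $\Re k\ge K$. This property is clearly preserved by (\ref{moeb}), after increasing $K$. Along a characteristic we have
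$$g(t)=e^{-k(t_i-t)}g(t_i)+\int_t^{t_i}e^{-k(s-t)}(\bar q+\bar rg^2)\,ds .$$
Since $\sup_t\int_t^{t_i}e^{-K(s-t)}(\bar q+|\bar r|)\,ds\to0$ as $K\to\infty$, for large $K$ the solution exists on $[t_{i-1},t_i]$, with $|g|\le\sup_k|g(t_i,k)|+1$. This proves the claim.

On the two half lines $\Gamma\doteq\{\Re k\ge K,\ \Im k=\pm1\}$, the function $n$ is bounded too, by Lemma~\ref{L3}(ii). Since $\frac d{dt}(n-g)=\big(k-\bar r(n+g)\big)(n-g)$, and the maps (\ref{moeb}) are uniformly Lipschitz on the relevant bounded sets,
\begin{equation}\label{ng}
|n-g|(t,k)\le Ce^{-(\tau-t)\Re k}\,|n-g|(\tau,k),\qquad k\in\Gamma .
\end{equation}

\step2 Let $\Omega\doteq\{\Re k>K,\ |\Im k|<1\}$ and $\vp(k)\doteq(1-K/k)\,e^{(a-t)k-\ve k^2}$, with $0<\ve\le1$. On the vertical side of $\Omega$ one has $|\vp|\le C|\Im k|$, so $\vp n$ is bounded there. By Fubini's theorem, Cauchy's formula and (\ref{ng}),
$$\int_{c>K}\vp\,d\rho^-_t=\frac1{2\pi i}\int_{\partial\Omega}\vp\,(n-g)\,dk\le C+C\int_\Gamma e^{(a-\tau)\Re k}\,|n-g|(\tau,k)\,|dk|,$$
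with $C$ independent of $\ve$ and $t\in[0,a]$. The last integral is finite if $a<\tau$. If $E$ is finite at time $\tau$, it is also finite for $a=\tau$. Indeed,
$$(n-g)(\tau,k)=\int\frac{c\,d\rho^-_\tau(c)}{k(k-c)},\qquad\int_\Gamma\frac{|dk|}{|k|\,|k-c|}\le2\pi,$$
and $\int|c|\,d\rho^-_\tau<\infty$ by Lemma~\ref{L5}. Letting $\ve\to0$ completes the proof. \qed

The equation for $n$ can be read as an equation for $\rho^-_t$, similar to the $A$-equation of Simon \cite{Si}. Let $\vp(t,c)$ be either $e^{(a-t)c-\ve c^2}$ or $c^2e^{-\ve c^2}$. Multiplying (\ref{ric}) by $\vp(t,k)$ and integrating over the boundary of the strip $|\Im k|<1$, we obtain
\begin{equation}\label{weak}
\frac d{dt}\int\vp\,d\rho^-_t=\int(\partial_t\vp+c\vp)\,d\rho^-_t-\bar r\iint\frac{\vp(t,c)-\vp(t,c')}{c-c'}\,d\rho^-_t(c)\,d\rho^-_t(c').
\end{equation}
On the diagonal, the quotient is understood as $\partial_c\vp$.

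\begin{lemma}\label{L7}
Consider a conservative solution on $[0,\tau]$ which satisfies (\ref{conv}) and has $E$ bounded. Then every characteristic starting at $t=0$ is defined on all of $[0,\tau]$. If the base point follows it, then $0\le\bar q\,\bar r\le\bar P$ for a.e.~$t$, and
\begin{equation}\label{mono}
\int e^{(a-t)c}\,d\rho^\pm_t\le\int e^{ac}\,d\rho^\pm_0,\qquad0\le t\le a<\tau .
\end{equation}
\end{lemma}

\pf {\bf 1.} By (\ref{conv}) and Lemma~\ref{L1} we have $|Q|\le P$. Hence $-\frac14e^{-y}U^2\le r\le P/q$. Since $r_\beta=-H_{11}\le0$ and $\liminf_{x\to\infty}e^{-x}u^2=0$, it follows that $r\ge0$.

\step2 Suppose that the characteristic is defined on $[0,\tau']$, and let $a<\tau'$. The function $\vp=e^{(a-t)c-\ve c^2}$ satisfies $\partial_t\vp+c\vp=0$, and $\partial_c\vp\ge-\sqrt\ve\,e^{(a-t)c}$ for $t\le a$. Therefore (\ref{weak}) gives
$$\frac d{dt}\int\vp\,d\rho^-_t\le2\sqrt\ve\,\bar r\,\bar q\int e^{(a-t)c}d\rho^-_t .$$
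By Lemma~\ref{L6}(ii), the right hand side tends to zero in $L^1([0,a])$. This proves (\ref{mono}) for $a<\tau'$.

\step3 Taking $a=t$ and using (\ref{mom}), we find
$$e^{|\bar y(t)|}\le\int(1+e^{\tau c})\,d(\rho^-_0+\rho^+_0).$$
The right hand side is finite by Lemma~\ref{L6}(i), and does not depend on $\tau'$. Since the function $b$ in Lemma~\ref{L1} is locally bounded, the characteristic stays in a bounded set. Hence it extends to $[0,\tau]$. \qed

\section{Proof of Theorem \ref{T2}}

\noindent{\bf 1.} Consider two admissible solutions with the same initial data, and mark the second by a tilde. The set of times where the two states coincide is closed, and the argument can be restarted at any such time. It thus suffices to show that they coincide on some interval $[0,\tau]$ with $\tau>0$. The function $P$ is then determined by the first two equations in (\ref{sys}).

Choose the same base point for both solutions at $t=0$. For each solution let the base point follow a characteristic, and take $\tau$ so small that both are defined on $[0,\tau]$. At $t=0$ we have $m=\tilde m$ and $n=\tilde n$.

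\step2 Let $k\to\infty$ along the four rays $\arg k=\pm\pi/4,\,\pm3\pi/4$. We claim that
\begin{equation}\label{asy}
\sup_{t\le\tau}|n|=O(1/|k|),\qquad\sup_{t\le\tau}|m|=o(|k|),\qquad\int_0^\tau|m|\,dt=o(1).
\end{equation}
The first bound is Lemma~\ref{L3}(ii). For imaginary $z$ and large fixed $\beta$, (\ref{low}) and (\ref{err}) give
$$|zm(t,z)|\le\frac{1+|M_{11}(t,\beta,z)|}{q(t,\beta)-\bar q(t)} .$$
Letting first $z\to0$ and then $\beta\to\infty$, we obtain the second bound on the imaginary axis. By (\ref{pick}) it holds on the rays as well. Next, (\ref{ric}) implies $\big|\frac d{dt}|m|+\Re k\,|m|\big|\le|\bar r|+\bar q|m|^2$ for a.e.~$t$. Hence
$$\Big(|\Re k|-\sup_t\bar q\,|m|\Big)\int_0^\tau|m|\,dt\le2\sup_t|m|+\int_0^\tau|\bar r|\,dt .$$
Since $|\Re k|=|k|/\sqrt2$, the third bound follows from the second. The same estimates hold for $\tilde m,\tilde n$.

\step3 Let $W(t,k)$ solve $\dot W=\bar BW$, $W(0,k)={\bf 1}$. It has determinant one, and is entire of exponential type in $k$. By (\ref{ric}), the vectors
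$$\begin{pmatrix}1\\ m\end{pmatrix}\exp\int_0^t\Big(\frac k2-\bar qm\Big)ds,\qquad\begin{pmatrix}n\\1\end{pmatrix}\exp\int_0^t\Big(\bar rn-\frac k2\Big)ds$$
solve the same linear equation. Their initial values are the same for the two solutions. Therefore the entire function $Y\doteq\tilde WW^{-1}$ satisfies
\begin{equation}\label{Y}
Y\begin{pmatrix}1&n\\ m&1\end{pmatrix}=\begin{pmatrix}1&\tilde n\\ \tilde m&1\end{pmatrix}\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix},\qquad k\notin\R,
\end{equation}
where, with all coefficients taken at the base points,
$$d_1=\exp\int_0^t(qm-\tilde q\tilde m)\,ds,\qquad d_2=\exp\int_0^t(\tilde r\tilde n-rn)\,ds .$$
By (\ref{asy}), along the four rays $d_1,d_2\to1$, while $mn\to0$ and $m\tilde n\to0$. Hence
$$Y_{11}=\frac{d_1-m\tilde nd_2}{1-mn}\to1,\qquad Y_{12}=\frac{\tilde nd_2-nd_1}{1-mn}\to0 .$$
These entries have exponential type, and the rays cut the plane into sectors of opening $\pi/2$. The theorems of Phragm\'en-Lindel\"of and Liouville now give $Y_{11}\equiv1$ and $Y_{12}\equiv0$, for every $t\in[0,\tau]$.

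\step4 At the base points we have $\dot Y=\tilde BY-YB$. The entry $(1,1)$ of this equation reads $0=-\tilde qY_{21}$. Since $\det Y=1$, we conclude that $Y={\bf 1}$. The entry $(1,2)$ then shows that $q(t,0)=\tilde q(t,0)$. Thus $y(t,0)=\tilde y(t,0)$ and, after differentiation, $U(t,0)=\tilde U(t,0)$.

Moreover, (\ref{Y}) with $Y={\bf 1}$ gives $m=\tilde m$ and $n=\tilde n$ for all $t\in[0,\tau]$. By Lemma~\ref{L3}(iii), $y=\tilde y$ and $U=\tilde U$ for all $\beta\in\R$. Hence $u=\tilde u$ and $\mu=\tilde\mu$ on $[0,\tau]$. \qed

\section{Proof of Theorem \ref{T3}}

\noindent{\bf 1.} If an admissible solution exists on $[0,T[$, then $T\le T^*$ by Lemma~\ref{L6}(i). Part (iii) follows from Lemma~\ref{L5}(ii), applied with any constant larger than $\kappa$. It remains to construct a solution on $[0,T^*[$ and to prove (ii).

\step2 We first approximate the data. By (\ref{mom}), $\rho^\pm$ are probability measures with means $\mp u_0(0)$. Split $\R$ into two half lines and the intervals of length $1/j$ which partition $[-j,j[$, and move the mass of each piece to its barycenter. The resulting measures $\rho^{\pm,j}$ have finite support and the same means, and converge weakly to $\rho^\pm$. By Jensen's inequality,
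\begin{equation}\label{jen}
\int c^2d\rho^{\pm,j}\le\int c^2d\rho^\pm,\qquad\int e^{ac}d\rho^{\pm,j}\le\int e^{ac}d\rho^\pm .
\end{equation}

We claim that these are the spectral measures of a state $(u_{0,j},\mu_{0,j})$ covered by Theorem~\ref{T1}. Let $n_j=\int(k-c)^{-1}d\rho^{-,j}=z+O(z^2)$. By de Branges' theorem, $-1/n_j$ is the Weyl function of a piecewise constant matrix $\hat H$ of rank one. Let $[\ell,\infty[$ be its last maximal piece, with $\hat H=vv^\top$ there. If $v_2\ne0$, the Weyl function would have the finite value $-v_1/v_2$ at $z=0$. Hence the last piece is $\diag(1,0)$, and $\int_0^\ell\hat H_{22}=n_j'(0)=1$. For $-\ell<s\le0$ set
$$H(s)=\diag(1,-1)\hat H(-s)\diag(1,-1),\qquad e^{y(s)}=\int_{-\ell}^sH_{22},\qquad e^{y(s)}U(s)=\int_{-\ell}^s2H_{12}\,e^y .$$
Through (\ref{H}), this defines the left half of a state. A piece with $H_{22}>0$ gives an interval on which $u$ is a linear combination of $e^{\pm x}$ and $\mu=u_x^2\,dx$. On the leftmost one, $u$ is a multiple of $e^x$. A piece with $H_{22}=0$ gives an atom of $\mu$. The right half is obtained from $\rho^{+,j}$ by reflection. By (\ref{mom}), both halves take the value $u_0(0)$ at $x=0$. Joining them at the base point proves the claim.

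By (\ref{second}) and (\ref{jen}), $E(u_{0,j},\mu_{0,j})$ is bounded. Along a subsequence, $u_{0,j}$ converges locally uniformly, $\mu_{0,j}$ converges vaguely, and the primitives $b_j$ converge a.e. The limit is a state with a base point, with $\bar y=0$ and $\bar U=u_0(0)$. The functions $y_j,U_j$ converge locally uniformly, so the matrices (\ref{H}) converge weakly and the solutions of (\ref{can}) converge. By (\ref{err}), the spectral measures of the limit are $\rho^\pm$. By Lemma~\ref{L3}(iii), the limit is $(u_0,\mu_0)$.

\step3 Let $(u_j,\mu_j,P_j)$ be the global solutions given by Theorem~\ref{T1}, with the base point following a characteristic. Fix $0<\tau<\tau+\delta<T^*$, and put
$$K\doteq\int\big(1+e^{(\tau+\delta)c}\big)\,d(\rho^-+\rho^+)<\infty .$$
In this step we drop the index $j$; the constants do not depend on it. For $t\le\tau$, use (\ref{mono}) with $a=t$ and with $a=t+\delta$. By (\ref{jen}),
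$$e^{|\bar y(t)|}\le K,\qquad\int e^{\delta c}d\rho^\pm_t\le K .$$
Hence $\int_{c>0}c^3d\rho^\pm_t\le6K/\delta^3$, and $|\bar U|\le K^2/\delta$ by (\ref{mom}). Now take $\vp=c^2e^{-\ve c^2}$ in (\ref{weak}). The difference quotients are bounded by $C(|c|+|c'|)$ and tend to $c+c'$ as $\ve\to0$. Therefore
$$\sigma^-(t)\le\sigma^-(0)+\int_0^t\big(6K/\delta^3-2\bar r\,\bar q^2\bar U\big)\,ds .$$
By Lemma~\ref{L7} and (\ref{second}), $0\le\bar q\,\bar r\le\bar P\le K(\sigma^-+\sigma^+)$. Adding the reflected inequality and using Gronwall's lemma, we bound $\sigma^-+\sigma^+$ on $[0,\tau]$. By (\ref{second}) again,
\begin{equation}\label{Ebd}
\sup_j\ \sup_{0\le t\le\tau}E(u_j(t),\mu_j(t))<\infty\qquad\hbox{for every }\tau<T^* .
\end{equation}

\step4 By (\ref{Ebd}), $P_j$ and $P_{j,x}$ are locally bounded, while $u_{j,x}$ and $u_{j,t}$ are bounded in $L^\infty([0,\tau];L^2_{loc})$. For $\vp\in C^1_c$, the maps $t\mapsto\int\vp\,d\mu_j(t)$ are uniformly Lipschitz on $[0,\tau]$. Along a subsequence, $u_j\to u$ locally uniformly on $[0,T^*[\,\times\R$, $\mu_j(t)\to\mu(t)$ vaguely for each $t$, and $P_j,P_{j,x}$ converge weakly$^*$ in $L^\infty_{loc}$. Writing $P_ju_{j,x}=(P_ju_j)_x-P_{j,x}u_j$, we can pass to the limit in every term of (\ref{sys}). The limit is a conservative solution with data $(u_0,\mu_0)$. It inherits the bound (\ref{Ebd}), so it is admissible.

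Let $P^*$ be the convolution in (\ref{conv}). By (\ref{sys}), $P-P^*=a_+(t)e^x+a_-(t)e^{-x}$. Test the first equation in (\ref{sys}) with $e^{-R}\psi(t)\zeta(x-R)$, where $\psi,\zeta\in C_c^\infty$, and let $R\to\infty$. Since $E$ is bounded, the terms containing $u$, $u^2$ and $P^*$ tend to zero by dominated convergence. Hence $a_+=0$, and similarly $a_-=0$. This proves (i).

\step5 To prove (ii), apply Lemma~\ref{L7} to the solution and to its time reversals $-u(\tau-t,x)$, for $\tau<T^*$. It follows that the characteristics $\beta(t,\xi)$, with $\beta(0,\xi)=\xi$, exist on $[0,T^*[$ and cover the whole line at each time. Since $G_\beta$ is dominated, the maps $\xi\mapsto\beta(t,\xi)$ are locally bi-Lipschitz. Regard $y,U,V$ as functions of $(t,\xi)$. By (\ref{lag}) and (\ref{PQ}),
$$y_{\xi t}=U_\xi,\qquad U_{\xi t}=(U^2-P)y_\xi+\tfrac12V_\xi,\qquad V_{\xi t}=2(U^2-P)U_\xi .$$
We conclude as in \cite{HR}. The quantity $y_\xi V_\xi-U_\xi^2$ is constant in time, and it vanishes at $t=0$ by the assumption on $\mu_0$. On the set where $y_\xi=0$ we have $U_\xi=0$, and hence $V_\xi=2U_{\xi t}=0$ a.e.~on this set. Since $y_\xi+V_\xi=\beta_\xi>0$, the set is null. Thus, for a.e.~$t$, one has $y_\xi>0$ a.e., and $\mu(t)$ is absolutely continuous with density $V_\xi/y_\xi=(U_\xi/y_\xi)^2=u_x^2$. \qed

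\end{document}
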